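# Exact Velocity Dependence of the Sommerfeld Enhancement from Unparticle Exchange

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the velocity dependence of dark matter annihilation enhanced by scalar unparticle exchange. For a mediator with positive spectral density, with or without a mass gap, we prove that the $s$-wave Sommerfeld factor has the form $S_0=1+\int d\rho(s)/(k^2+s^2)$ with $\rho\ge0$, where $k$ is the relative momentum. When short-range annihilation is included to all orders, we obtain the sharp bound $|1+d\ln(\sigma v)/d\ln v|\le(1-\sigma/\sigma_{\rm uni})^{1/2}$, where $\sigma_{\rm uni}$ is the unitarity limit. This bound holds for every scale dimension $d_{\cal U}>1$. For a gapless unparticle with $1<d_{\cal U}<3/2$, we derive an exact Coulomb-like factorization in every partial wave and a closed $s$-wave formula with an explicit error bound. The law $1/v^{3-2d_{\cal U}}$ proposed earlier describes only the first Born correction.

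[*Introduction*]  Dark matter annihilates at very different velocities at freeze-out, in galaxies and at recombination. A long-range force multiplies the rate by a Sommerfeld factor [1], so these environments can be compared only if the velocity dependence of that factor is under control. For a Coulomb force it is known exactly. For a Yukawa force one usually relies on numerical integration or on the solvable Hulthén approximation [2].

The force may instead be carried by a scale-invariant sector, that is, by an unparticle [3]. Chen and Kim [4] considered the resulting potential $-\alpha/r^{2d_{\cal U}-1}$ for $1<d_{\cal U}<3/2$. From a first-order integral, normalized to reproduce the Coulomb limit, they proposed $S_0\propto1/v^{3-2d_{\cal U}}$. Chaffey, Fichet and Tanedo [5] added a mass gap and found resonances numerically. More singular potentials have been treated with short-distance regulators [6], and unitarity near resonances can now be restored in several ways that agree at leading order [7]. Kamada, Kuwahara and Patel [8] expressed the Sommerfeld factor through the elastic phase shift.

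Several results from mathematical physics also bear on the problem. Yafaev's low-energy asymptotics for slowly decaying potentials [9] imply a leading $1/v$ law, in conflict with Ref. [4]. The Jost function is a Fredholm determinant [10]. For a power law, a change of variable turns it into the spectral determinant of an anharmonic oscillator, whose functional relations and quantization conditions are known from exact WKB theory and the ODE/IM correspondence [11].

In this Letter we show that positivity of the mediator spectrum constrains the enhancement at all velocities and couplings. The main results are the representation (10), the unitarized bound (12), the factorization (20) and the error bound (25). We have not found them in earlier work. Our starting tool is Martin's recursion for superpositions of exponential potentials [12]. The property we extract from it is familiar for reflectionless potentials [13], and we prove it for attractive exchange in general.

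We first treat a general mediator. We then turn to the scale-invariant potential, and close with the consequences for annihilation.

[*Unparticle potential and positivity of the Sommerfeld factor*]  Let $\mu$ be the reduced mass and $k=\mu v$. A scalar operator with Källén–Lehmann density $\varrho\ge0$ generates the potential

$$
V(r)=-\int dM^2\,\varrho(M^2)\,\frac{e^{-Mr}}{4\pi r}.\tag{1}
$$

An unparticle with gap $M_0\ge0$ has $\varrho\propto(M^2-M_0^2)^{d_{\cal U}-2}$ for $M>M_0$ [3,14]. Since $e^{-Mr}/r=\int_M^\infty e^{-sr}ds$, we can write

$$
U(r)\equiv-2\mu V(r)=\int_0^\infty e^{-sr}\,d\gamma(s),\qquad d\gamma\ge0.\tag{2}
$$

We assume only Eq. (2), with $U$ finite for $r>0$ and integrable at infinity. This covers every $d_{\cal U}>1$ with any gap, as well as Yukawa forces and Kaluza–Klein towers.

Let $f(k,r)$ be the solution of $f''+(k^2+U)f=0$ that approaches $e^{ikr}$ at large $r$. Define

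$$
m(k,r)=\frac{f'(k,r)}{f(k,r)},\qquad w(k,r)=f(k,r)f(-k,r).
$$

The Wronskian $W[f_1,f_2]=f_1f_2'-f_1'f_2$ of two solutions is constant. Therefore

$$
m(k,r)-m(-k,r)=\frac{2ik}{w(k,r)},\qquad {\rm Im}\,m(k,r)=\frac{k}{|f(k,r)|^2}\quad(k>0).\tag{3}
$$

We will show that ${\rm Im}\,m$ stays positive throughout the half-plane ${\rm Re}\,k>0$. For a general potential this is guaranteed only in the first quadrant.

*Step 1: finite sums.* Take first $U=\sum_{j=1}^Jc_je^{-j\delta r}$ with $c_j\ge0$, and use units with $\delta=1$. Substitution gives

$$
f=e^{ikr}\sum_{n\ge0}b_n(k)\,e^{-nr},\qquad n(n-2ik)\,b_n=-\sum_jc_j\,b_{n-j},\tag{4}
$$

with $b_0=1$ and $b_n=0$ for $n<0$. The factor $n(n-2ik)$ grows without bound, so the series converges faster than any geometric series. Thus $f$ is meromorphic in $k$, with at most simple poles at $k=-in/2$, $n\ge1$. It is real for imaginary $k$.

On the circle $|k|=(2L+1)/4$, with $L$ a positive integer, every $n\ge1$ obeys $|n-2ik|\ge1/2$ and $n|n-2ik|\ge L/2$. With $c=\sum_jc_j$, Eq. (4) gives

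$$
\sum_{n\ge1}|b_n|\le\frac{2c}{L}\sum_{n\ge0}|b_n|,\qquad\sum_{n\ge1}n|b_n|\le2c\sum_{n\ge0}|b_n|.
$$

Hence, uniformly on these circles as $L\to\infty$,

$$
w\to1,\qquad m-ik=O(1).\tag{5}
$$

*Step 2: the residues have one sign.* At $k=-in/2$, the recursion for $0<l<n$ reads $l(n-l)b_l=\sum_jc_jb_{l-j}$. By induction all these $b_l$ are non-negative, so

$$
C_n\equiv\sum_jc_j\,b_{n-j}(-in/2)\ge0.
$$

Near this point $b_n=C_n/[n(2ik-n)]+O(1)$. The residues of $b_{n+l}$ obey Eq. (4) with the factor $l(n+l)$, which is the recursion for $b_l(in/2)$. Consequently

$$
f(k,r)=\frac{C_n}{n(2ik-n)}\,f(in/2,r)+O(1).\tag{6}
$$

The function $w$ is even in $k$, and so meromorphic in $k^2$. Equations (5) and (6) and Cauchy's formula give

$$
w(k,r)=1-\frac12\sum_{n\ge1}\frac{C_n\,f(in/2,r)^2}{k^2+n^2/4}.\tag{7}
$$

Every numerator is non-negative. Unless $w\equiv1$, ${\rm Im}\,w$ has the sign of ${\rm Im}\,k^2$. So $w$ can vanish only at real $k^2$, and $dw/dk^2>0$ at its zeros. For $k^2>0$ we have $w=|f|^2>0$. It follows that $f(k,r)$ has no zeros off the imaginary $k$ axis.

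*Step 3: the poles of $m$.* Choose $r$ such that $f(in/2,r)\ne0$ for all $n\ge0$. This excludes only countably many radii. Then $m$ is regular at each $k=in/2$. By Eq. (6) it is also regular at each pole of $f$.

Any pole $k_j$ of $m$ is therefore a nonzero imaginary zero of $f$ at which both $f(k,r)$ and $f(-k,r)$ are regular. Their Wronskian does not vanish, so $f(-k_j,r)\ne0$. By Eq. (3), the polar part of $m$ at $k_j$ is that of $2ik/w$, namely

$$
\frac{i\rho_j}{k-k_j},\qquad\rho_j=\left(\frac{dw}{dk^2}\right)^{-1}_{k=k_j}>0.
$$

Since $m-ik$ is bounded on the circles, it has the Mittag-Leffler expansion

$$
m(k,r)=ik+m(0,r)+\sum_ji\rho_j\left(\frac1{k-k_j}+\frac1{k_j}\right).
$$

Both $m(0,r)$ and $i/k_j$ are real, so

$$
{\rm Im}\,m={\rm Re}\,k\,\Big(1+\sum_j\frac{\rho_j}{|k-k_j|^2}\Big).\tag{8}
$$

Thus ${\rm Im}\,m\ge{\rm Re}\,k$ for ${\rm Re}\,k>0$. This extends to the excluded radii by continuity, because $f\ne0$ in that half-plane.

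*Step 4: general spectra.* Approximate Eq. (2) by

$$
U_N(r)=\sum_{j=1}^{N^2}\gamma\big((\tfrac{j-1}N,\tfrac jN]\big)\,e^{-jr/N}.
$$

Then $0\le U_N\le U$ and $U_N\to U$ pointwise, hence also in $L^1(r,\infty)$ for each $r>0$. The Volterra equation

$$
f(k,r)=e^{ikr}-\int_r^\infty\frac{\sin k(r'-r)}{k}\,U(r')f(k,r')\,dr'
$$

shows that $m_N\to m$ for real $k>0$. On ${\rm Re}\,k>0$ the $m_N$ take values in the upper half-plane, so they form a normal family. By Vitali's theorem they converge throughout that domain. We conclude that for every potential (2) and every $r>0$,

$$
m(k,r)\ \text{ is holomorphic and }\ {\rm Im}\,m\ge{\rm Re}\,k\quad\text{on }\ {\rm Re}\,k>0.\tag{9}
$$

Now suppose also that $\int_0^1rU\,dr<\infty$. This holds for $d_{\cal U}<3/2$, and for any $d_{\cal U}$ if the spectrum is cut off at large $M$. The Sommerfeld factor is then $S_0=|f(k,0)|^{-2}$, and $S_0\to1$ as $k\to\infty$ [15].

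By Eq. (3), ${\rm Im}\,m(k,r)\to kS_0$ as $r\to0$ for $k>0$. By Harnack's compactness theorem, $kS_0$ is therefore the restriction to the real axis of a positive harmonic function on ${\rm Re}\,k>0$. Every such function has the Poisson form ${\rm Re}\,k\,[c_0+\int_{\mathbb R}d\rho(s)/|k-is|^2]$ with $\rho\ge0$. The large-$k$ limit fixes $c_0=1$. Folding $s\to|s|$, we obtain

$$
\boxed{\;S_0=1+\int_{[0,\infty)}\frac{d\rho(s)}{k^2+s^2},\qquad d\rho\ge0.\;}\tag{10}
$$

In other words, $S_0$ is a Stieltjes function of $v^2$.

Equation (9) also applies when the potential is singular or the annihilation is too strong to treat at first order. In the spirit of Refs. [6,7], we describe all physics inside a radius $r_c>0$ by a boundary condition $u'/u=\beta$ on the reduced wave function. We take $\beta$ independent of $k$, which is the zero-range approximation, with ${\rm Im}\,\beta<0$ for absorption.

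Writing $u=f(-k,r)-{\cal S}f(k,r)$ gives $|{\cal S}|=|\Phi|$ for $k>0$, where

$$
\Phi(k)=\frac{m(k,r_c)-\bar\beta}{m(k,r_c)-\beta},\qquad P\equiv\frac{\sigma}{\sigma_{\rm uni}}=1-|\Phi|^2.\tag{11}
$$

Here $\sigma$ is the $s$-wave annihilation cross section and $\sigma_{\rm uni}=\pi/k^2$, or twice this for identical particles.

By Eq. (9), $\Phi$ maps the right half-plane into the unit disc. The Schwarz–Pick lemma gives $|d\Phi/dk|\le P/(2k)$ for $k>0$, and so $|dP/dk|\le|\Phi|P/k$. Since $\sigma v\propto P/k$, we find

$$
\boxed{\;\left|\frac{d\ln(\sigma v)}{d\ln v}+1\right|\le\sqrt{1-\frac{\sigma}{\sigma_{\rm uni}}}\;.}\tag{12}
$$

The bound is independent of $r_c$, $\beta$, the coupling and the spectrum, and it does not require $d_{\cal U}<3/2$. It cannot be improved within the class (2): for $U=0$ and imaginary $\beta$ it is an equality at every $v$.

[*Exact Sommerfeld factor for scale-invariant exchange*]  Without a gap, the coupling $\lambda\Lambda_{\cal U}^{1-d_{\cal U}}\bar\chi\chi\,{\cal O}_{\cal U}$ gives $V=-\alpha/r^t$, where [4]

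$$
t=2d_{\cal U}-1,\qquad\alpha=\frac{\Gamma(d_{\cal U}+\frac12)\Gamma(d_{\cal U}-\frac12)}{2\pi^{2d_{\cal U}}\,\Gamma(2d_{\cal U})}\,\frac{\lambda^2}{\Lambda_{\cal U}^{2d_{\cal U}-2}}.\tag{13}
$$

We set $g=2\mu\alpha$ and $p=2-t=3-2d_{\cal U}$, and take $0<p<1$. In partial wave $\ell$ the factor is $S_\ell=|F_\ell(k)|^{-2}$, where $F_\ell$ is the Jost function normalized to one for $g=0$ [15].

For $k=i\kappa$, put $x=\kappa r$ and $z=g\kappa^{-p}$. The radial equation becomes

$$
(H_\ell+1)\phi=z\,x^{-t}\phi,\qquad H_\ell=-\frac{d^2}{dx^2}+\frac{\ell(\ell+1)}{x^2}.\tag{14}
$$

For now we allow any real $\ell\ge0$. The solutions at $z=0$ are $\phi_0=\sqrt x\,I_{\ell+1/2}(x)$ and $\psi_0=\sqrt x\,K_{\ell+1/2}(x)$. Let $\phi(x,z)$ be the solution asymptotic to $\phi_0$ at the origin, and $\psi(x,z)$ the solution asymptotic to $\psi_0$ at infinity. Then $F_\ell=Q(z)\equiv W[\psi,\phi]$.

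The operator $G_\ell=x^{-t/2}(H_\ell+1)^{-1}x^{-t/2}$ is positive, with finite trace

$$
\tau_\ell=\int_0^\infty x^{-t}\phi_0\psi_0\,dx=\frac{\Gamma(\frac p2)\,\Gamma(\frac{1-p}2)\,\Gamma(\ell+\frac{1+p}2)}{4\sqrt\pi\;\Gamma(\ell+\frac{3-p}2)}.\tag{15}
$$

The Jost–Pais identity [10,15] states that $Q(z)=\det(1-zG_\ell)=\prod_{n\ge1}(1-z/z_n)$. Here $z_1<z_2<\dots$ are the simple, positive eigenvalues of Eq. (14). Equivalently, $\kappa_n=(g/z_n)^{1/p}$ are the binding momenta of the bound states. Continuing to $\kappa=-ik$ gives

$$
S_\ell=\prod_{n\ge1}\Big[1-e^{i\pi p/2}\Big(\frac{\kappa_n}k\Big)^p\Big]^{-1}\Big[1-e^{-i\pi p/2}\Big(\frac{\kappa_n}k\Big)^p\Big]^{-1}.\tag{16}
$$

Each pair of factors has a peak in $k$, so the shape of $S_\ell$ is not yet evident. To find it, define

$$
\theta(y)=-\arg(1-e^{i\pi p}y),\qquad\Theta(\kappa)=\sum_n\theta\big((\kappa_n/\kappa)^p\big),\qquad{\cal N}(\kappa)=\#\{n:\kappa_n>\kappa\}.
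$$

We have $\theta(0)=0$ and $0<\theta'\le1/\sin\pi p$. Hence $\Theta$ is continuous and decreases strictly from $\infty$ to $0$.

The logarithm of the $n$th pair in Eq. (16) is analytic in the $k^2$ plane cut along the negative axis. It is $O(|k|^{-p})$ at infinity and has only logarithmic singularities on the cut. At $k^2=-\kappa^2+i0$ its imaginary part is $\pi\mathbf 1_{\kappa<\kappa_n}-\theta((\kappa_n/\kappa)^p)$. Applying Cauchy's formula and summing over $n$, we get

$$
\ln S_\ell=\int_0^\infty\xi(\kappa)\,\frac{d\kappa^2}{k^2+\kappa^2},\qquad\xi=\frac\Theta\pi-{\cal N}.\tag{17}
$$

The sum and integral may be exchanged because both parts have a fixed sign and $\sum_n\ln(1+\kappa_n^2/k^2)$ converges.

Next we need $\Theta(\kappa_n)$. For $\ell=0$, Eq. (10) shows that $-\pi\le\arg S_0\le0$ when ${\rm Im}\,k^2>0$. The boundary value of $\arg S_0$ is $-\pi\xi$, so $0\le\xi\le1$. At $\kappa_n$, ${\cal N}$ jumps between $n-1$ and $n$ while $\Theta$ is continuous. This forces $\Theta(\kappa_n)=\pi n$.

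For other $\ell$ we use the rotation argument of Dorey and Tateo [11]. The functions $\psi_\pm(x)=\psi(e^{\pm i\pi}x,e^{\mp i\pi p}z)$ also solve Eq. (14). The asymptotic form $\psi\simeq\sqrt{\pi/2}\,e^{-x}$, and that of its derivative, hold for $|\arg x|<3\pi/2$ [16]. Thus $\psi_+$ and $\psi_-$ have the same growth, and $W[\psi_+,\psi]=W[\psi_-,\psi]$.

The regular solution is $x^{\ell+1}$ times a power series in $x^2$ and $zx^p$. The same rotation multiplies it by $e^{\pm i\pi(\ell+1)}$, so

$$
W[\psi_\pm,\phi]=e^{\mp i\pi\ell}\,Q(e^{\mp i\pi p}z).
$$

At $z=z_n$ we have $\phi\propto\psi$, and these two complex conjugate numbers are equal. Since $\arg Q(e^{i\pi p}z)=-\Theta$, the number $\Theta(\kappa_n)/\pi-\ell$ is an integer.

This integer is continuous in $\ell$. Indeed, $G_\ell$ decreases with $\ell$, so the min–max principle gives

$$
\sum_n\big|z_n(\ell)^{-1}-z_n(\ell')^{-1}\big|=|\tau_\ell-\tau_{\ell'}|.
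$$

As $\theta$ is Lipschitz, $\Theta(\kappa_n)=\sum_{n'}\theta(z_n/z_{n'})$ is continuous in $\ell$. The integer therefore keeps its value at $\ell=0$, and we recover the quantization condition of Ref. [11] in the form

$$
\Theta(\kappa_n)=\pi(n+\ell).\tag{18}
$$

Return now to integer $\ell$, and define $q_j$ by $\Theta(q_j)=\pi j$. Equation (18) says that ${\cal N}=\max(0,\lfloor\Theta/\pi\rfloor-\ell)$ almost everywhere. With $\{\cdot\}$ denoting the fractional part,

$$
\xi=\Big\{\frac\Theta\pi\Big\}+\sum_{j=1}^\ell\mathbf 1_{\kappa<q_j}.\tag{19}
$$

Inserting this in Eq. (17), we obtain for every velocity

$$
\boxed{\;S_\ell=\Sigma_\ell\prod_{j=1}^\ell\Big(1+\frac{q_j^2}{k^2}\Big),\qquad\Sigma_\ell=\exp\int_0^\infty\Big\{\frac{\Theta(\kappa)}\pi\Big\}\frac{d\kappa^2}{k^2+\kappa^2}\;.}\tag{20}
$$

Here $\Theta$ and the $q_j$ depend on $\ell$. The phase of $\Sigma_\ell$ lies between $0$ and $-2\arg k$, so ${\rm Re}(k\Sigma_\ell)>0$ on ${\rm Re}\,k>0$. By the Poisson formula, $\Sigma_\ell$ again has the form (10).

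Equation (20) extends Sommerfeld's formula to non-integer powers. As a check, the Coulomb value $\Theta=\pi\mu\alpha/\kappa$ gives $q_j=\mu\alpha/j$ and $\Sigma_\ell=(2\pi\alpha/v)/(1-e^{-2\pi\alpha/v})$.

Finally we derive a closed formula for the $s$ wave. Put

$$
a=\frac1p=\frac1{3-2d_{\cal U}},\qquad k_*=\mu v_*=(a^2g)^a.
$$

Let $f_k(r)=f(k,r)/f(k,0)$. Its zero-energy counterpart, with $f_0(0)=1$, is

$$
f_0(r)=\frac2{\Gamma(a)}\,\zeta^aK_a(2\zeta),\qquad\zeta=e^{-i\pi/2}(k_*r)^{p/2}.
$$

For real $r$ this is proportional to $\sqrt r\,H^{(1)}_a(2(k_*r)^{p/2})$. The Hankel Wronskian gives

$$
\lim_{r\to0}{\rm Im}\,\frac{f_0'}{f_0}=C\equiv\frac{\pi k_*}{a\,\Gamma(a)^2}.
$$

Both $f_0$ and $f_k$ are analytic for $0\le\arg r\le\pi/2$, tend to one at the origin, and decay along the imaginary axis. Since $W[f_0,f_k]'=-k^2f_0f_k$, we have $W[f_0,f_k](r)=k^2\int_r^{i\infty}f_0f_k\,dr'$. Divide by $f_0f_k$, let $r\to0$ along the real axis, and take the imaginary part. With $y_k(x)=f_k(ix)$, this gives the exact relation

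$$
kS_0=C+k^2\,{\rm Re}\int_0^\infty y_0\,y_k\,dx.\tag{21}
$$

The difference $h=y_k-y_0$ satisfies

$$
-h''+\big(k^2-g\,e^{i\pi p/2}x^{-t}\big)h=-k^2y_0.
$$

Near the origin the Wronskian is bounded, so $(y_k/y_0)'=O(1)$. This implies $h=O(x)$ and $h'=O(1)$. We may therefore multiply by $\bar h$ and integrate by parts without boundary terms. The imaginary part gives

$$
g\sin\frac{\pi p}2\int_0^\infty x^{-t}|h|^2dx\le k^2\int_0^\infty|y_0h|\,dx.
$$

Together with the Cauchy–Schwarz inequality, this yields

$$
\int_0^\infty|y_0h|\,dx\le\frac{k^2}{g\sin(\pi p/2)}\int_0^\infty x^t|y_0|^2dx.\tag{22}
$$

On the imaginary axis $\zeta=s\,e^{-i\pi t/4}$, with $s=(k_*x)^{p/2}$. We use

$$
\int_0^\infty s^{\omega-1}K_a(2s)^2\,ds=\frac{\Gamma(\frac\omega2)^2\,\Gamma(\frac\omega2+a)\,\Gamma(\frac\omega2-a)}{8\,\Gamma(\omega)},\qquad\omega>2a.
$$

Taking $\omega=4a$ and rotating the contour gives

$$
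\int_0^\infty y_0^2\,dx=\frac{a\,\Gamma(2a)^2\,\Gamma(3a)}{k_*\,\Gamma(a)\,\Gamma(4a)}\;e^{i\pi(a-1/2)}.\tag{23}
$$

Taking $\omega=8a-2$ and using $|K_a(2\zeta)|\le K_a(2\,{\rm Re}\,\zeta)$ gives

$$
\int_0^\infty x^t|y_0|^2dx\le\frac{a\,D}{k_*^{1+t}\,\Gamma(a)^2},\qquad D=\frac{\Gamma(4a-1)^2\,\Gamma(5a-1)\,\Gamma(3a-1)}{\Gamma(8a-2)\,\sin^{8a-2}(\pi p/4)}.\tag{24}
$$

Combining Eqs. (21)–(24), we find for every $v>0$

$$
\boxed{\;S_0=\frac{\pi}{a\,\Gamma(a)^2}\,\frac{v_*}v\Big[1+A\,\frac{v^2}{v_*^2}+R(v)\Big],\qquad|R(v)|\le B\,\frac{v^4}{v_*^4}\;,}\tag{25}
$$

where

$$
A=\frac{a^2\,\Gamma(a)\,\Gamma(2a)^2\,\Gamma(3a)}{\pi\,\Gamma(4a)}\,\sin\pi a,\qquad B=\frac{a^4D}{\pi\sin(\pi p/2)}.
$$

The leading term is the threshold behavior implied by Ref. [9]. The coefficient $A$ should also follow from the asymptotic expansions in Ref. [11]. The explicit remainder bound makes the formula usable at finite $v$. At $a=1$ the prefactor becomes $2\pi\alpha/v$ and $A=0$, as the Coulomb result requires.

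[*Analysis and discussions*]  We first compare with Ref. [4]. At large $k$, Eqs. (15) and (16) give

$$
S_0=1+b\,\frac g{k^p}+O\Big(\frac{g^2}{k^{2p}}\Big),\qquad b=2\tau_0\cos\frac{\pi p}2=\int_0^\infty\frac{\sin2x}{x^t}\,dx.
$$

The formula proposed there equals $2bg/k^p$, exactly twice the first Born correction. For $v\ll v_*$ the true factor scales as $\lambda^{2/(3-2d_{\cal U})}/v$, rather than $\lambda^2/v^{3-2d_{\cal U}}$. The ratio of the two grows without bound as $v\to0$.

Consider the benchmark of Ref. [4], with $d_{\cal U}=1.1$, $\lambda=1$ and $\mu=\Lambda_{\cal U}$. Substitution in the closed formulas gives $v_*\simeq0.095$, $A\simeq-0.104$ and $B\simeq23$. The leading term of Eq. (25), $S_0\simeq0.2905/v$, is then accurate to $0.4\%$ for all $v\le v_*/10$.

| $v$ | Ref. [4] | Eq. (25) |
|---|---|---|
| $10^{-3}$ | $1.0\times10^2$ | $2.9\times10^2$ |
| $10^{-8}$ | $1.0\times10^6$ | $2.9\times10^7$ |

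For $1<d_{\cal U}<5/4$ we have $A<0$. The product $vS_0$ then approaches its limit from below, unlike in the Coulomb case. The constant $B$ grows quickly as $d_{\cal U}\to3/2$, so Eq. (25) is informative there only at small $v/v_*$. Equations (16) and (20) remain exact.

Second, define the velocity exponent $n_\ell=-d\ln S_\ell/d\ln v$. Equation (19) gives $0<\xi<\ell+1$ almost everywhere. Differentiating Eq. (17), we find for a gapless unparticle

$$
0<n_\ell<2\ell+2.
$$

Thus no $S_\ell$ has a peak at finite velocity. A gap can produce such peaks for $\ell\ge1$, as the Yukawa $p$ wave shows [8]. It cannot do so for $\ell=0$, where Eq. (10) gives, for any spectrum,

$$
0\le n_0\le2\Big(1-\frac1{S_0}\Big).
$$

The limiting exponent $2$ is reached on a zero-energy resonance as $v\to0$. So $s$-wave resonances such as those of Ref. [5] occur as the masses or couplings are varied, but never as peaks in $v$.

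Attraction alone would not give this result. A square well of depth $U_0$ and radius $r_0$ has $1/S_0=1-(U_0/K^2)\sin^2Kr_0$, with $K^2=k^2+U_0$. This oscillates in $k$.

Third, Eq. (10) shows that $S_0$ is convex in $v^2$ and concave in $1/v^2$. A Maxwellian distribution $\propto v^2e^{-v^2/2v_0^2}$ has $\langle v^2\rangle=3v_0^2$ and $\langle v^{-2}\rangle=v_0^{-2}$. Jensen's inequality then gives

$$
S_0(\sqrt3\,v_0)\le\langle S_0\rangle\le S_0(v_0).
$$

By Eq. (12), the unitarized $\sigma v$ also never increases with $v$. The $s$-wave $\langle\sigma v\rangle$ at recombination is therefore at least as large as in any halo with a larger velocity dispersion. This ordering underlies the strong microwave-background limits on light mediators [17], and no choice of gap, scale dimension or spectrum can reverse it.

These statements assume a single two-body channel, a static attractive potential and velocity-independent short-distance physics. Applying the pure power law also requires $k$ and $k_*$ to lie well below $\mu$ and $\Lambda_{\cal U}$. Bound-state formation by unparticle emission is not included.

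In summary, a positive mediator spectrum makes the $s$-wave Sommerfeld factor a Stieltjes function of $v^2$. The same positivity gives a sharp bound on the velocity dependence of the unitarized rate for every $d_{\cal U}>1$. For gapless exchange with $1<d_{\cal U}<3/2$, every partial wave factorizes as in the Coulomb problem, and Eq. (25) replaces the $1/v^{3-2d_{\cal U}}$ law with a formula of known accuracy.
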